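\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\WUSF}{\mathsf{WUSF}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\pin}{\mathsf{pin}}
\newcommand{\eps}{\epsilon}

\title{The Free Uniform Spanning Forest of a treeable graph\\ can be connected by a sparse invariant percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
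We prove that on every Cayley graph of a finitely generated treeable group, and on every treeable unimodular random graph of bounded degree, the Free Uniform Spanning Forest can be made connected by adding an invariant percolation of arbitrarily small density. This answers a question of Gaboriau for these graphs, among which are the possible counterexamples proposed by Pete and Tim\'ar.

Independent percolation cannot do the same. On the product of a regular tree with any finite graph, if the $\FUSF$ is disconnected, then any two of its trees touch finitely often, and it stays disconnected after a sparse Bernoulli sprinkling. Every finitely generated non-amenable group has a Cayley graph with this behavior.

Finally, we confirm Hutchcroft's suggestion that the $\FUSF$ is disconnected in every Cayley graph of $\Z^5*\Z^5$.
\end{abstract}

\section{Intro}

Exhaust an infinite connected graph by finite connected subgraphs, take a uniform spanning tree $\UST$ in each, and pass to the weak limit. The result is the Free Uniform Spanning Forest $\FUSF$; wired boundary conditions give the $\WUSF$ \cite{BLPS,LP}. On a Cayley graph of $\Gamma$, the $\FUSF$ is an invariant forest of expected degree $2+2\beta_1^{(2)}(\Gamma)$. It need not be connected, and Gaboriau asked whether it is always close to being so \cite[Question 10.12]{LP}: can it be made connected by adding an invariant percolation of arbitrarily small density? A positive answer for $\Gamma$ implies that its cost is $1+\beta_1^{(2)}(\Gamma)$.

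The obvious thing to add is an independent $\mathsf{Bernoulli}(\eps)$ bond percolation, which we denote by $\omega_\eps$. When $\FUSF=\WUSF$, this works exactly for the amenable groups \cite[Theorem 13.7]{BLPS}. For Kazhdan groups, Hutchcroft and Pete found a dependent percolation that works \cite[Remark 2.2]{HP}.

Much less is known when $\FUSF\neq\WUSF$. Pete and Tim\'ar \cite{PT} discovered that the $\FUSF$ can be disconnected on $\T^k\times H$, where $\T^k$ is the $k$-regular tree and $H$ is a finite graph. (It is connected if $H$ is a single edge \cite{Tang}, or if the $H$-edges have large weights \cite{ABIT}.) They suggested that these graphs might answer Gaboriau's question in the negative. Their first three open problems ask about the role of the generating set, about how often two trees touch, and about sprinkling, both independent and invariant \cite[Problems 6.1--6.3]{PT}. We solve all three.

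A unimodular random graph $G$ is \emph{treeable} if there is an invariant random tree on $V(G)$, not necessarily made of edges of $G$. Here ``invariant'' means jointly unimodular with $G$ \cite{AL}; for a Cayley graph with edges marked by the generators, this is invariance under the group. The \emph{density} of an invariant edge set is half of its expected degree. Examples of treeable graphs are the graphs $\T^k\times H$ and all Cayley graphs of virtually free groups, surface groups, and free products of amenable groups \cite{Gab00,CGMT}.

\begin{theorem}[Invariant sprinkling]\label{t.main}
Let $G$ be an infinite treeable unimodular random graph of bounded degree. For every $\eps>0$ there is an invariant connected spanning subgraph $\omega\supset\FUSF$ of $G$ such that $\omega\setminus\FUSF$ has density less than $\eps$.
\end{theorem}

The cost of a treeable group is already known \cite{Gab00,Gab02}. The difficulty in Theorem~\ref{t.main} is that the forest is prescribed, and may have nothing to do with the given tree. We do not settle Gaboriau's question for non-treeable graphs.

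The added edges have to be chosen with care. We say that two trees \emph{touch finitely often} if only finitely many edges join them, and we call the sets $\{v\}\times H$ \emph{bags}.

\begin{theorem}[No touching]\label{t.touch}
Let $k\ge3$, let $H$ be any finite connected graph, and assume that the $\FUSF$ of $\T^k\times H$ is disconnected. Then:
\begin{itemize}
\item[{\bf (1)}] for $a,b$ in the same bag, the probability that they are joined by a $\FUSF$ path of length at least $n$ decays exponentially in $n$;
\item[{\bf (2)}] almost surely, any two trees touch finitely often;
\item[{\bf (3)}] for all small enough $\eps$, the graph $\FUSF\cup\omega_\eps$ is almost surely disconnected.
\end{itemize}
\end{theorem}

Part (2) is an analogue of Tim\'ar's theorem on neighboring Bernoulli clusters \cite{Tim}. The same behavior occurs far beyond these products.

\begin{theorem}[All non-amenable groups]\label{t.all}
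Every finitely generated non-amenable group has a Cayley graph in which, almost surely, any two $\FUSF$ trees touch finitely often, and $\FUSF\cup\omega_\eps$ has infinitely many components for all small enough $\eps\geq 0$.
\end{theorem}

The amenable case is classical \cite[Corollary 10.25]{LP}. Hence a finitely generated group has a Cayley graph with disconnected $\FUSF$ if and only if its growth is faster than quartic.

Problem 6.1 of \cite{PT} also asks whether every treeable group with $\FUSF\ne\WUSF$ has a Cayley graph with a \emph{connected} $\FUSF$. Hutchcroft suggested $\Z^5*\Z^5$ as a counterexample, and it is one.

\begin{theorem}[No good generating set]\label{t.free}
If $d\ge5$ and $B$ is a finitely generated group, then the $\FUSF$ is almost surely disconnected in every Cayley graph of $\Z^d*B$.
\end{theorem}

Here is the plan of the proofs. A function of finite Dirichlet energy that is constant on each $\FUSF$ tree is constant. Connectedness is the same statement without the energy condition. So, for Theorem~\ref{t.main}, we have to pass from square-summable solutions of a linear system to arbitrary solutions. In Section~\ref{s.linear} we show that, on a tree, this can be done by pinning a sparse set of variables. We put a random height function on the tree and filter the system along it, as well as possible in the sense of a variational problem. This makes the system simpler by a definite amount, and after finitely many repetitions it falls into finite pieces. Pinning widely spaced levels of the height functions then forces a solution to vanish, level by level. Section~\ref{s.connect} deduces Theorem~\ref{t.main}.

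Heights and orders have served related purposes before. They appear in Kielak's virtual fibering theorem \cite{Kie}, in spatially coupled codes \cite{KRU}, in the computation of the cost of one-relator groups by Poulin and Wr\'obel \cite{PW}, and in the cheap actions of OpenAI's group without fixed price \cite{OAI1}. In these works the underlying structure is periodic or can be designed, while ours is a given random process.

In Section~\ref{s.touch} we prove Theorem~\ref{t.touch}. The path between two vertices is a branching process, and a determinant inequality controls the effect of sprinkling. Theorems~\ref{t.all} and~\ref{t.free} are proved in Section~\ref{s.gens}, and Section~\ref{s.open} lists open problems.

\section{Higher and higher}\label{s.linear}

A \emph{measured forest} is a standard finite measure space $(X,\mu)$ with an acyclic Borel graph of bounded degree that satisfies the Mass Transport Principle. We write $|Y|=\mu(Y)$ for a set of nodes and $|K|=\frac12\int\deg_K\,d\mu$ for a set of edges, and $E$ is the set of all edges. Null sets are ignored. A \emph{random set} $W$ of nodes is a Borel assignment, to each component, of a probability measure on its subsets. Its density is $\int\P(c\in W)\,d\mu(c)$.

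A \emph{linear system} $\cL$ consists of the following Borel data:
\begin{itemize}
\item a bipartite measured forest, whose nodes are \emph{variables} $x$ and \emph{checks} $y$;
\item a Euclidean space $V_c$ for each node $c$, of bounded dimension;
\item uniformly bounded linear maps $A_{yx}:V_x\to V_y$ for the edges $xy$.
\end{itemize}
Nodes with $V_c=0$ are always discarded. A \emph{solution} on a component is any family $s_x\in V_x$ with $\sum_{x\sim y}A_{yx}s_x=0$ for every check $y$.

The square-summable solutions on a component form a Hilbert space $\cS$. Let $\delta(\cL)$ be its von Neumann dimension, that is, $\int\operatorname{tr}P_{xx}\,d\mu(x)$, where $P$ is the projection onto $\cS$. We use the rank-nullity formula for this dimension \cite{Gab02}. Put
$$U^*_x:=\{s_x:s\in\cS\},\qquad U^*_y:=\sum_{x\sim y}A_{yx}U^*_x.$$

\begin{proposition}[Sparse pinning]\label{p.pin}
For every linear system and every $\eps>0$, there is a random set $W$ of variables, of density less than $\eps$, such that almost surely every solution that vanishes on $W$ satisfies $s_x\in U^*_x$ for all $x$.
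\end{proposition}

Let $\pin(\cL)$ be the infimum of the densities of the random sets $W$ such that, almost surely, only the zero solution vanishes on $W$. The main work is to prove
\begin{equation}\label{e.pin}
\pin(\cL)\le\delta(\cL).
\end{equation}

A \emph{subsystem} is a Borel family of subspaces $U_c\subset V_c$ with $A_{yx}U_x\subset U_y$. Its \emph{excess} is
$$\ex(U):=\int_{\rm variables}\dim U_x\,d\mu-\int_{\rm checks}\dim U_y\,d\mu .$$
The first lemma is a measured version of the formula for non-commutative rank \cite{FR}; see also the maximum excess in \cite{Fri}.

\begin{lemma}\label{l.excess}
We have $\delta(\cL)=\ex(U^*)=\max_U\ex(U)$.
\end{lemma}

\begin{proof}
For a subsystem $U$, the maps $A_{yx}$ define a bounded operator $A:\bigoplus_xU_x\to\bigoplus_yU_y$ between $\ell^2$-sums, whose kernel is contained in $\cS$. By rank-nullity, $\ex(U)\le\delta(\cL)$.

For $U=U^*$ the kernel is $\cS$, so it suffices to show that the range is dense. Let $x\sim y$ and $u\in U^*_x$, and pick $s\in\cS$ with $s_x=u$. Remove $y$ from the tree, and replace $s$ by zero outside the component of $x$. The image of the resulting vector is $A_{yx}u$ at $y$, and zero at all other checks. Such images span a dense subspace.
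\end{proof}

We now introduce the heights. Fix $m\ge2$, and give the edges i.i.d.\ uniform labels $h_{yx}\in\{1,\dots,m\}$. The pairs (node, labeling of its component) form a measured forest $\widehat X$. It carries a copy of $\cL$ with the same $\delta$.

A \emph{filtration of length $N$} is a family of subspaces $V_c(t)\subset V_c$, $t\in\Z$, Borel on $\widehat X$ and increasing in $t$, such that
$$V_c(t)=0\ \text{ for }t<-N,\qquad V_c(t)=V_c\ \text{ for }t\ge0,\qquad A_{yx}V_x(t)\subset V_y(t+h_{yx}).$$
There is exactly one filtration of length $0$.

Every filtration has a \emph{graded system} $\cL'$. Its nodes are the pairs $(c,t)$, with spaces $V_c(t)/V_c(t-1)$, and with the product of the measure on $\widehat X$ and counting measure. The variable $(x,t)$ is joined to the check $(y,t+h_{yx})$ by the map that $A_{yx}$ induces. This graph projects locally injectively to a forest, so it is a forest. The bound on the degrees, and the total dimension $D:=\int\dim V_c\,d\mu$, are the same as for $\cL$.

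\begin{lemma}\label{l.filtration}
For every $\eta>0$ there is a filtration with $\delta(\cL')\le\delta(\cL)+\eta$.
\end{lemma}

\begin{proof}
Define the score of a filtration by
$$\Psi:=\sum_{t<0}\Big(\int_{\rm variables}\dim V_x(t)-\int_{\rm checks}\dim V_y(t)\Big),$$
and let $M_N$ be the supremum of the scores of filtrations of length $N$.

For each $t$, the spaces $V_x(t)$ and $V_y(t+m)$ form a subsystem, so its excess is at most $\delta(\cL)$. Summing over $-N\le t<0$ gives $M_N\le N\delta(\cL)+mD$. Hence $M_{N+1}-M_N\le\delta(\cL)+\eta/2$ for some $N$. Take a filtration of this length with $\Psi\ge M_N-\eta/2$.

Let $U$ be a subsystem of its graded system. Define $\widetilde V_c(t-1)$ to be the preimage of $U_{(c,t)}$ in $V_c(t)$. Then $V_c(t-1)\subset\widetilde V_c(t-1)\subset V_c(t)$. Since $U$ is a subsystem, $A_{yx}\widetilde V_x(t-1)\subset\widetilde V_y(t-1+h_{yx})$. Thus $\widetilde V$ is a filtration of length $N+1$, and its score is $\Psi+\ex(U)$. It follows that $\ex(U)\le M_{N+1}-\Psi\le\delta(\cL)+\eta$, and Lemma~\ref{l.excess} finishes the proof.
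\end{proof}

\begin{lemma}\label{l.seams}
For every filtration, $\pin(\cL)\le\pin(\cL')$.
\end{lemma}

\begin{proof}
Take a component of $\cL$ and sample the labels $h$. As the component is a tree, there is an integer function $f$ on it with $f(y)-f(x)=h_{yx}$, unique up to an additive constant. For each $u\in\Z$, the spaces $V_c(u+f(c))$ are respected by the maps $A_{yx}$. The nodes $(c,u+f(c))$ form a union of components of $\cL'$, which we call \emph{level} $u$.

Let $W'$ be a random set that kills all solutions of $\cL'$, sampled independently on its components. Fix a large $M$ and a uniform $\theta\in\Z/M\Z$. Call $x$ a \emph{seam} variable if $f(x)+\theta\in\{1,\dots,m\}$ modulo $M$. Let $W$ consist of the seam variables, and of those $x$ for which some $(x,t)$ is in $W'$. The law of $W$ does not depend on the choice of $f$, and its density exceeds that of $W'$ by at most $m|X|/M$.

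Suppose that a nonzero solution $s$ vanishes on $W$. The seams cut the other variables into slabs, on each of which $f$ is bounded. Two variables adjacent to the same check have heights differing by less than $m$, so they cannot lie in different slabs. Therefore the restriction of $s$ to a slab, extended by zero, is a solution. We may thus assume that $s$ is supported in one slab.

Since $f$ is bounded on the support of $s$, and the filtration has finite length, there is a least $u$ such that $s_x\in V_x(u+f(x))$ for all $x$. The classes of the $s_x$ modulo $V_x(u-1+f(x))$ form a nonzero solution of $\cL'$ on level $u$. It vanishes on $W'$, a contradiction. Now let $M\to\infty$.
\end{proof}

The next lemma will guarantee that $\cL'$ is simpler than $\cL$. It is a first moment bound of the kind used in sofic entropy theory \cite{Bow}.

\begin{lemma}\label{l.count}
Let $Y\subset\widehat X$ and $\tau:Y\to\Z$ be Borel. Let $K$ be the set of edges $xy$ inside $Y$ with $\tau(y)-\tau(x)=h_{yx}$. Then
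$$|K|\le|Y|+\frac{|X|+|E|}{\log_2m}.$$
\end{lemma}

\begin{proof}
We prove this with congruences modulo $m$ in place of equalities.

First consider a finite bipartite graph with $v$ nodes, $e$ edges and i.i.d.\ labels. Fix a set $Y$, a map $\tau:Y\to\Z/m\Z$, and a set of $\#Y+j$ edges inside $Y$. All these edges satisfy the congruence with probability $m^{-\#Y-j}$. By a union bound, the probability that some $(Y,\tau)$ has $\#K\ge\#Y+j$ is at most $2^{v+e}m^{-j}$. Hence
\begin{equation}\label{e.count}
\E\max_{Y,\tau}\,(\#K-\#Y)\le\frac{v+e}{\log_2m}+O(1).
\end{equation}

On $\widehat X$, the pair $(Y,\tau \bmod m)$ can be approximated in measure by a rule that reads, in a ball of bounded radius, the labels $h$ and a finite Borel coloring of $X$. Every finitely colored measured forest is a local weak limit of finite colored graphs of bounded degree \cite{EL}. We may assume that their sizes tend to infinity, and we discard the vanishing proportion of edges that do not join a variable to a check. Apply the rule to these graphs, with i.i.d.\ labels. Divide \eqref{e.count} by $v$, pass to the limit, and let the approximation error tend to zero.
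\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.pin}]
We begin with \eqref{e.pin}. Observe that
\begin{equation}\label{e.finite}
\pin(\cL)\le\delta(\cL)+|E_0|
\end{equation}
whenever deleting the Borel edge set $E_0$ leaves only finite components. Indeed, pin the variables incident to $E_0$. The solutions that vanish there are the solutions of a system with finite components, whose $\delta$ is at most $\delta(\cL)$. On a finite component, a $j$-dimensional space of solutions is killed by pinning at most $j$ variables. The same bound holds if $E_0$ is Borel on $\widehat X$, by averaging over $h$.

Let $\Delta$ bound the degrees. Every system obtained from $\cL$ by repeatedly taking graded systems has $|X|\le D$ and $|E|\le\Delta D$. Fix $\eta>0$, and choose $m$ with $(1+\Delta)D/\log_2m\le\eta$. Starting from $\cL_0=\cL$, use Lemma~\ref{l.filtration} to define $\cL_{i+1}=\cL_i'$ so that $\delta(\cL_i)\le\delta(\cL)+\eta$ for all $i$. By Lemma~\ref{l.seams}, $\pin(\cL)\le\pin(\cL_i)$.

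Measure the complexity of a system by
$$\Phi:=\int_{xy\in E}\dim V_x\,\dim V_y<\infty.$$
For the filtration of $\cL_i$, let $\tau(c)$ be the least $t$ with $V_c(t)\ne0$, and let $K_i$ be the set of edges with $\tau(y)-\tau(x)=h_{yx}$. The number $\dim V_x\dim V_y$ is the sum of the products of dimensions over all pairs of graded pieces of $V_x$ and $V_y$. Only the pairs that are joined in $\cL_{i+1}$ contribute to $\Phi(\cL_{i+1})$. If $xy\notin K_i$, then the two lowest pieces are not joined. Therefore
$$\Phi(\cL_{i+1})\le\Phi(\cL_i)-|E\setminus K_i|.$$
As $\Phi\ge0$, there is an $i$ with $|E\setminus K_i|\le\eta$.

Let $Y$ be the union of the infinite components of this $K_i$. By Lemma~\ref{l.count}, the edges of $K_i$ inside $Y$ have measure at most $|Y|+\eta$. Partition $Y$ in a Borel way into finite $K_i$-connected sets with at least $1/\eta$ nodes each. To do so, take a maximal disjoint Borel family of connected sets of size $\lceil1/\eta\rceil$ \cite[Lemma 7.3]{KM}, and attach each leftover component, which is finite, to an adjacent member.

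The edges inside the parts have measure at least $(1-\eta)|Y|$. Deleting the other $K_i$-edges in $Y$, together with $E\setminus K_i$, leaves only finite components. The deleted edges have measure at most $(2+D)\eta$. By \eqref{e.finite},
$$\pin(\cL)\le\pin(\cL_i)\le\delta(\cL)+(3+D)\eta,$$
which proves \eqref{e.pin}.

Finally, consider the quotient system $\cL/U^*$, with spaces $V_c/U^*_c$. A subsystem of it with positive excess would pull back to a subsystem of $\cL$ with excess larger than $\ex(U^*)$. By Lemma~\ref{l.excess} this is impossible, so $\delta(\cL/U^*)=0$. Thus $\pin(\cL/U^*)=0$. Solutions of $\cL$ project to solutions of the quotient, and the proposition follows.
\end{proof}

\section{We are family}\label{s.connect}

We recall two facts. For a countable set $E$ and a closed subspace $\cH\subset\ell^2(E)$ with orthogonal projection $Y$, the determinantal process $Q\subset E$ is defined by $\P(A\subset Q)=\det Y_A$ for finite $A$, where $Y_A$ is the principal submatrix.
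\begin{itemize}
\item The $\FUSF$ is the determinantal process of the space of square-summable gradients $df$, and $Y(e,e)$ is the free effective resistance across $e$ \cite{BLPS,LP}.
\item Almost surely, no nonzero element of $\cH$ vanishes on $Q$ \cite[Theorem 7.11]{Lyons}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\cT$ be an invariant tree on $V(G)$, and let $F$ be the $\FUSF$, conditionally independent of $\cT$ given $G$. After adding i.i.d.\ vertex labels, we may regard $G,\cT,F$ as Borel graphs on a probability space \cite{AL}. We write $|\cdot|$ for densities, and $E=E(G)$.

Let $\cT_L$ consist of the edges of $\cT$ whose endpoints are at $G$-distance at most $L$. This forest has bounded degree. Let $E_L$ be the set of edges of $G$ whose endpoints are joined by a path of length at most $L$ in $\cT_L$. Fix $L$ so large that $|E\setminus E_L|<\eps/3$.

\medskip\noindent
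{\bf Step 1: repairing the truncation.}
Extend $\varphi\in\ell^2(\cT_L)$ by zero to $\cT$, and let $f_\varphi$ be a function on $V(G)$ with this gradient along $\cT$. The map $J\varphi:=df_\varphi|_{E_L}$ is a bounded operator into $\ell^2(E_L)$. Set
$$\cS_1:=\{\varphi:J\varphi=0\text{ on }F\cap E_L\},\qquad \cH:=\overline{J\cS_1}.$$

Each edge $e\notin E_L$ gives a finitely supported linear condition $df_\varphi(e)=0$. All these conditions together define a subspace $\cS_0\subset\cS_1$ of von Neumann codimension at most $|E\setminus E_L|$. For $\varphi\in\cS_0$, the gradient $df_\varphi$ is in $\ell^2(E)$ and vanishes on $F$, so it is zero by the two facts above. Thus $J\cS_0=0$, and $\dim\cH\le|E\setminus E_L|$.

Let $Q\subset E_L$ be the determinantal process of $\cH$. It is invariant, its density is $\dim\cH<\eps/3$, and we add it to our probability space. Put $F':=(F\cap E_L)\cup Q$. By the second fact, almost surely,
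\begin{equation}\label{e.unique}
\varphi\in\ell^2(\cT_L)\ \text{ and }\ J\varphi=0\text{ on }F'\qquad\Longrightarrow\qquad J\varphi=0.
\end{equation}

\medskip\noindent
{\bf Step 2: a linear system.}
The variables are the vertices, and the checks are the edges of $\cT_L$. Let $B_v$ be the ball of radius $L$ around $v$ in $\cT_L$. Let $V_v$ be the space of functions on $B_v$ that vanish at $v$, and agree at the two endpoints of each $F'$-edge within $B_v$. For an edge $vw$ of $\cT_L$, let $V_{vw}$ be the space of functions on $B_v\cap B_w$ modulo constants. The two maps into $V_{vw}$ are the restrictions, with opposite signs.

For any edge of $\cT_L$, the vertices $v$ such that $B_v$ contains it form a subtree. Hence the functions in a solution glue together. That is, the solutions on a component of $\cT_L$ are exactly the families
$$s_v=(f-f(v))|_{B_v},$$
where $f$ is a function on that component that agrees at the endpoints of every $F'$-edge.

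If $s$ is square-summable, then so is the gradient of $f$ along $\cT_L$. In that case \eqref{e.unique} gives $f(a)=f(b)$ for every edge $ab\in E_L$ in the component. Consequently,
\begin{equation}\label{e.local}
u(b)=0\qquad\text{for all }ab\in E_L\text{ and }u\in U_a^*.
\end{equation}

\medskip\noindent
{\bf Step 3: sprinkling.}
Take a set $W$ from Proposition~\ref{p.pin}, sampled independently on the components of $\cT_L$. Let $W^+$ consist of all edges in the $G$-balls of radius $L^2$ around the vertices of $W$. Since $L$ is fixed and $W$ is as sparse as we wish, we may assume that $|W^+|<\eps/3$. Define
$$\omega:=F\cup Q\cup(E\setminus E_L)\cup W^+.$$
It is invariant, and $|\omega\setminus F|<\eps$.

Let $f$ be the indicator function of a component of $\omega$. Then $s_v=(f-f(v))|_{B_v}$ is a solution. It vanishes on $W$, because $W^+$ connects $B_v$ for each $v\in W$. So $s_a\in U_a^*$ for all $a$, and \eqref{e.local} gives $f(a)=f(b)$ for every $ab\in E_L$. All the other edges of $G$ belong to $\omega$. Thus $f$ is constant, and $\omega$ is connected.
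\end{proof}

\section{Can't touch this}\label{s.touch}

We first compare paths in $F=\FUSF$ with paths in $F\cup\omega_\eps$, on any graph with degrees at most $\Delta$. Expanding in principal minors shows that, for a finite edge set $\gamma$,
\begin{equation}\label{e.det}
\P(\gamma\subset F\cup\omega_\eps)=\det\big(\eps I+(1-\eps)Y_\gamma\big).
\end{equation}
Let $N_\eps(a,b)$ be the expected number of simple paths from $a$ to $b$ in $F\cup\omega_\eps$.

\begin{lemma}\label{l.paths}
\begin{itemize}
\item[{\bf (1)}] For every simple path $\gamma$ with $n\ge1$ edges,
$$\P(\gamma\subset F\cup\omega_\eps)\le e^{\pi n\sqrt{2\Delta\eps}}\,\P(\gamma\subset F).$$
\item[{\bf (2)}] Suppose that $N_\eps(a,b)<\infty$ for some $\eps>0$. Then, almost surely on the event that $a$ and $b$ lie in different trees, these trees touch finitely often.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (1)} Let $\theta\neq0$ be supported on $\gamma$, and put $f=d^*\theta$. Then $df$ is in the range of $Y$, and we have $\langle\theta,df\rangle=\|f\|^2$ and $\|df\|^2\le2\Delta\|f\|^2$. Hence
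$$\langle\theta,Y\theta\rangle\ge\frac{\langle\theta,df\rangle^2}{\|df\|^2}\ge\frac{\|d^*\theta\|^2}{2\Delta}.$$
The quadratic form $\|d^*\theta\|^2$ on a path has the eigenvalues $4\sin^2\frac{\pi j}{2n+2}\ge\frac{4j^2}{(n+1)^2}$, for $1\le j\le n$. So the $j$th smallest eigenvalue of $Y_\gamma$ is at least $2j^2/(\Delta(n+1)^2)$. With $t=(n+1)\sqrt{\Delta\eps/2}$, formula \eqref{e.det} gives
$$\frac{\P(\gamma\subset F\cup\omega_\eps)}{\P(\gamma\subset F)}\le\prod_{j\ge1}\Big(1+\frac{t^2}{j^2}\Big)=\frac{\sinh\pi t}{\pi t}\le e^{\pi t}.$$

{\bf (2)} Each edge between the two trees determines a different simple path from $a$ to $b$, with exactly one edge outside $F$. Given $F$, this path is in $F\cup\omega_\eps$ with probability $\eps$. So the expected number of such edges is at most $N_\eps(a,b)/\eps$.
\end{proof}

For the rest of the section, assume that the $\FUSF$ of $\T^k\times H$ is disconnected. By \cite{Tang}, $H$ has $|H|\ge3$ vertices. We call the edges between bags \emph{vertical}. Let $G_m$ be the product of $H$ with the ball of radius $m$ in $\T^k$.

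Take a rooted tree of depth $m$ in which the root has one child, and all other non-leaves have $k-1$ children. Multiply it by $H$, and delete the $H$-edges in the root bag. We call the result a \emph{branch} of depth $m$, and the vertices of its root bag \emph{terminals}. Thus $G_m$ consists of its root bag and $k$ branches.

A \emph{grove} is a spanning forest of a branch in which every component contains a terminal. Its \emph{pattern} is the partition that it induces on the terminals. Let $Z_m$ be the number of groves. A spanning tree restricts to a grove on every branch, and this grove can be replaced by any other with the same pattern. Hence, in the $\UST$, the groves in disjoint branches are independent and uniform, given their patterns and all the edges outside them.

Call a grove \emph{discrete} if its pattern consists of singletons. Terminals are leaves, so any grove becomes discrete if we delete the edge at all but one terminal of each block. Therefore
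\begin{equation}\label{e.discrete}
\text{there are at least }2^{-|H|}Z_m\text{ discrete groves.}
\end{equation}

A path is \emph{$r$-deep} if it reaches depth $r$. We claim that there is a $c_0>0$ such that, for every $r$ and all large $m$,
\begin{equation}\label{e.deep}
\text{at least }c_0Z_m\text{ groves contain an $r$-deep path between two terminals.}
\end{equation}
Indeed, any two neighboring bags are joined by a $\FUSF$ edge. So some two vertices of the root bag lie in different trees with probability $2p>0$. For every $r$ and all large $m$, their path in $\UST(G_m)$ is then $r$-deep with probability at least $p$. If $Z'$ groves have the property in \eqref{e.deep}, then at most $k2^{|E(H)|}Z'Z_m^{k-1}$ spanning trees have such a path. By \eqref{e.discrete}, there are at least $(2^{-|H|}Z_m)^k$ spanning trees in all. The claim follows.

\begin{lemma}\label{l.fork}
There are $L$ and $c>0$ such that the following holds for every $r$ and all large $m$. Let $\sigma$ be the pattern of some grove, and let $x\ne y$ be in the same block of $\sigma$. In a uniform grove of depth $m$ with pattern $\sigma$, with probability at least $c$, the path from $x$ to $y$ contains $r$-deep segments in two different branches whose terminals are at depth $L$.
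\end{lemma}

\begin{proof}
Any two-element subset of $V(H)$ can be turned into any other by sliding two tokens along edges without collision. Make one move in each bag along a downward path in the tree. This \emph{routes} the first pair to the second by two disjoint paths, which meet the first and the last bag only at their endpoints.

Fix a pair $\{x_0,y_0\}$ in $V(H)$. We build a forest of bounded depth, the \emph{skeleton}. Start with a grove with pattern $\sigma$ in a branch of the smallest possible depth. Its path from $x$ to $y$ contains an $H$-edge $(v,h)(v,h')$. Insert a new tree vertex between $v$ and its children, and split every vertex $(v,g)$ accordingly into a vertical edge. The pattern is unchanged, and $v$ now has room for an unused child $w$.

Delete the edge $(v,h)(v,h')$, and add the vertical edges from its endpoints to $(w,h)$ and $(w,h')$. Choose $h''\notin\{h,h'\}$. Through one child of $w$, route the pair $\{h,h''\}$ to the pair $\{x_0,y_0\}$ in a bag at depth $L$. Through another child, do the same for $\{h'',h'\}$. Here $L$ exceeds the depth of the rest of the skeleton. One $L$ works for all of the finitely many choices of $\sigma,x,y,x_0,y_0$.

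There are $b=(k-1)^L$ branches with terminals at depth $L$. Mark one of them below each of the two final bags. By \eqref{e.deep}, we can choose $\{x_0,y_0\}$ so that at least $c_0|H|^{-2}Z_{m-L}$ groves of depth $m-L$ have an $r$-deep path from $x_0$ to $y_0$. Put such groves into the two marked branches, and discrete groves into the other $b-2$. Together with the skeleton they form a forest with pattern $\sigma$, whose path from $x$ to $y$ runs through both deep segments.

Complete this forest to a grove, by repeatedly joining a component without terminals to another component along an edge in the top $L$ levels. This does not change the pattern, and different choices of the $b$ groves give different results. By \eqref{e.discrete}, we have constructed at least $c'Z_{m-L}^b$ groves, with $c'>0$ independent of $r$ and $m$. On the other hand, $Z_m\le C Z_{m-L}^b$, since the top $L$ levels have boundedly many edges.
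\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.touch}]
Let $a\ne b$ be in the root bag. Fix $J$, and let $\gamma$ be the path from $a$ to $b$ in $\UST(G_m)$, for a large $m$.

A \emph{particle} of generation $j\le J$ is a branch that has its terminals at depth $jL$ and contains an edge of $\gamma$. Its \emph{type} records $j$, the pattern of its grove, and the pairs of terminals between which $\gamma$ traverses it. By the conditional independence of groves, the particles form a multi-type branching process.

Say that a particle \emph{survives} if it is in generation $J$ or has a descendant there. For a particle of type $t$, let $q_t$ be the probability that it does not survive, and let $f_t:=(1+q_t)/2$. If its generation is less than $J$, let $M$ be the number of its surviving children. Lemma~\ref{l.fork}, with $r=JL+1$, gives $\P(M\ge2)\ge c$. Hence
$$\E\prod_{\text{children }t'}f_{t'}=\E\,2^{-M}\le q_t+\frac{1-q_t}2-\frac c4=f_t-\frac c4 .$$
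Put $z:=1+c/4$, so that $z(f_t-c/4)\le f_t$. Let $N$ be the number of descendants of the particle, including itself. Backward induction on the generation gives
$$\E\big[z^N;\text{ the particle does not survive}\big]\le f_t\le1.$$

The length $|\gamma|$ is at most a constant times one plus the total number of particles, provided that none survives. So there are $\alpha>0$ and $C<\infty$, independent of $J$, such that
$$\E\big[e^{\alpha|\gamma|};\ \gamma\subset G_{JL}\big]\le C$$
for all large $m$. Letting $m\to\infty$, and then $J\to\infty$, we obtain
\begin{equation}\label{e.exp}
\sum_{\gamma}e^{\alpha|\gamma|}\,\P(\gamma\subset F)\le C,
\end{equation}
where the sum is over all simple paths from $a$ to $b$. This proves (1).

By \eqref{e.exp}, Lemma~\ref{l.paths}(1) and dominated convergence, $N_\eps(a,b)$ is finite for small $\eps$, and
$$\lim_{\eps\to0}N_\eps(a,b)=\P(a\text{ and }b\text{ are connected in }F).$$
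Lemma~\ref{l.paths}(2) now shows that two trees that meet a common bag touch finitely often. Two trees with no common bag project to disjoint subtrees of $\T^k$, so at most $|H|$ edges join them. This proves (2).

For some pair $a,b$ the limit above is less than $1$. So, for small $\eps$, the graph $F\cup\omega_\eps$ is disconnected with positive probability. The $\FUSF$ has trivial tail \cite{BLPS}, hence $F\cup\omega_\eps$ is ergodic, and (3) follows.
\end{proof}

\section{Don't leave me this way}\label{s.gens}

\begin{proof}[Proof of Theorem~\ref{t.all}]
Let $S_0$ be a finite symmetric generating set, let $\nu$ be the uniform measure on it, and let $\rho<1$ be its spectral radius. For a finite set $A$, write $\|A\|$ for the norm of convolution by $1_A$ on $\ell^2(\Gamma)$.

We first use a level set argument of Thom \cite{Thom}. Put $A_t:=\{g:\nu^{*n}(g)\ge t\}$. We have $\int_0^1|A_t|\,dt=1$, and $A_t$ does not depend on $t$ for $0<t\le|S_0|^{-n}$. Hence some $t$ satisfies $t|A_t|\ge1/(1+n\log|S_0|)$. For the symmetric set $A:=A_t$, this gives
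$$1\le\|A\|\le\rho^n/t\le(1+n\log|S_0|)\,\rho^n\,|A|.$$
In particular, $|A|\to\infty$ as $n\to\infty$.

Consider the Cayley graph of $S:=(S_0\cup A\cup S_0A\cup AS_0)\setminus\{1\}$. Then $\|S\|\le(1+3|S_0|)\|A\|$. For $s\in S_0$, the vertices $1$ and $s$ have at least $|A|-2$ common neighbors of the form $sa$ with $a\in A$. So the free effective resistance between them is at most $2/(|A|-2)$. Effective resistance is a metric, and every element of $S$ has $S_0$-length at most $n+1$. Therefore every edge satisfies
$$Y(e,e)\le p:=\frac{2(n+1)}{|A|-2}.$$

Since $p\|S\|\to0$, we can fix $n$ with $p\|S\|\le1/4$. For $\eps\le p$, formula \eqref{e.det} and Hadamard's inequality give $\P(\gamma\subset F\cup\omega_\eps)\le(2p)^{|\gamma|}$ for every simple path $\gamma$. Thus $N_\eps$ is dominated entrywise by the operator $\sum_{j\ge0}(2p\,1_S)^{*j}$, whose norm is at most $2$. Consequently,
$$\sum_bN_\eps(a,b)^2\le4.$$

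Lemma~\ref{l.paths}(2) gives finite touching. Moreover, connection probabilities in $F\cup\omega_\eps$ tend to zero with the distance. So any given number of vertices, placed far enough from each other, lie in different components with probability close to $1$. Hence there are infinitely many components almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.free}]
Let $G$ be a Cayley graph of $A*B$, where $A=\Z^d$. Let $\pi(g)\in A$ be the first syllable of the normal form of $g$ if this syllable is in $A$, and the identity otherwise. The map $\pi$ commutes with left multiplication by $A$. An edge can join different fibers of $\pi$ only if its generator cancels all the later syllables. So such edges stay within a bounded distance of $A$.

Let $G^{(n)}$ be the subgraph induced on the $n$-neighborhood of $A$. Fix $r$ such that $G^{(r)}$ is connected and contains all edges between different fibers. Its vertex set is $AK$, for a finite set $K\subset\pi^{-1}(1)$ containing $1$. For $n\ge r$, the graph $G^{(n)}$ is roughly isometric to $\Z^d$, so its free and wired forests agree \cite{BLPS}. By a diagonal argument, they converge weakly to the $\FUSF$ of $G$ as $n\to\infty$.

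Let $g_n$ be the inverse of the Laplacian of $G^{(n)}$. The Dirichlet energy of a function $f$ on $G^{(n)}$ is at least its energy on $G^{(r)}$. This in turn is at least a constant times the sum, over $z\in K$, of the $\Z^d$-energies of the functions $a\mapsto f(az)$. By the variational formula for $g_n$, its restriction to $AK$ is dominated, as a quadratic form, by a constant times $|K|$ copies of the Green kernel of $\Z^d$. The constant does not depend on $n$. Hence the matrix-valued Fourier transform of this restriction has norm at most $C|\theta|^{-2}$. In particular,
$$v_n(a):=\sum_{z\in K}g_n(1,az)\qquad\text{satisfies}\qquad|\widehat v_n(\theta)|\le C'|\theta|^{-2}.$$

By Wilson's algorithm rooted at infinity \cite{BLPS}, the probability that $a,a'\in A$ are in the same tree of $G^{(n)}$ is at most the probability that independent random walks from them intersect. If the walks intersect in the fiber $\pi^{-1}(b)$, then both visit $bK$. In additive notation, this probability is therefore at most
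$$\Delta^2\sum_{b\in\Z^d}v_n(b-a)\,v_n(b-a'),$$
where $\Delta$ is the degree of $G$.

Let $\phi_R$ be the characteristic function of the uniform measure on a box of side $R$ in $\Z^d$. The average of our bound over $a,a'$ in this box is at most
$$C''\int_{[-\pi,\pi]^d}|\theta|^{-4}\,|\phi_R(\theta)|^2\,d\theta.$$
As $d\ge5$, this tends to $0$ when $R\to\infty$, and it does not depend on $n$.

Being connected is an open event, so the same bound holds for the weak limit. Thus some two vertices of $G$ lie in different trees with positive probability, and ergodicity finishes the proof.
\end{proof}

\section{Do you know where you're going to}\label{s.open}

Treeability enters Section~\ref{s.linear} in two ways. Arbitrary edge labels integrate to a height function, and a solution can be cut at a check without creating errors elsewhere. Both fail in the presence of cycles.

\begin{problem}
On which measured graphs, other than forests, does a version of Proposition~\ref{p.pin} hold?
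\end{problem}

The $\FUSF$ is a factor of i.i.d.\ \cite{OAI2}. The random offsets of the seams in Lemma~\ref{l.seams} are not produced in this way, and the example in \cite{OAI1} suggests that this is unavoidable.

\begin{problem}
If the $\FUSF$ of $\T^k\times H$ is disconnected, can it be made connected by adding arbitrarily sparse factor of i.i.d.\ percolations?
\end{problem}

Theorem~\ref{t.touch} does not extend to all non-amenable Cayley graphs. In $\Z^5*\Z_2$ with the standard generators, the $\FUSF$ is disconnected, but any Bernoulli sprinkling connects each copy of $\Z^5$, and hence the whole graph.

\begin{problem}
On a one-ended non-amenable Cayley graph, do any two $\FUSF$ trees touch finitely often? If the $\FUSF$ is disconnected, does it stay so after a sparse Bernoulli sprinkling?
\end{problem}

\section*{Tributes}

The questions answered here are due to Gaboriau, to Pete and Tim\'ar, and to Hutchcroft. The idea of choosing a generating set with small spectral radius, used in Theorem~\ref{t.all}, goes back to Pak and Smirnova-Nagnibeda \cite{PSN}.

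\end{document}
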